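\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}\newcommand{\bE}{\mathbb E}\newcommand{\bF}{\mathbb F}
\newcommand{\bM}{\mathbb M}\newcommand{\bN}{\mathbb N}\newcommand{\bR}{\mathbb R}
\newcommand{\cB}{\mathcal B}\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}\newcommand{\ii}{\mathbf i}
\DeclareMathOperator{\gen}{gen}

\begin{document}
\title{On the bases and fibers of infinitely generated $W^*$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes constructed a $W^*$-bundle of $\mathrm{II}_1$-factors, containing a trivial bundle of $\mathrm{II}_1$-factors, which is not finitely generated over any sub-bundle of uniformly bounded $1$-bounded entropy. We show that such bundles exist over a compact metrizable space if and only if the space is strongly infinite-dimensional, and we replace the uniform entropy bound by pointwise finiteness. We also show that his theorem does not extend to any irreducible trivial sub-bundle with property Gamma. Finally, for each $n\in\{2,3,\dots,\infty\}$ we construct a bundle of hyperfinite $\mathrm{II}_1$-factors which needs exactly $n$ self-adjoint generators.
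\end{abstract}
\maketitle

\section{Introduction}

Every $\mathrm{II}_1$-factor with separable predual is generated by two self-adjoint elements, by the recent solution of the generator problem \cite{OAI}. Hayes had shown just before that the corresponding statement fails for Ozawa's $W^*$-bundles \cite{Oz}. His main theorem \cite[Theorem 1.2]{H} starts from a $\mathrm{II}_1$-factor $Q$ which embeds into a matrix ultraproduct with trivial relative commutant. It produces a space $K$ and a bundle $M$ over $K$ which contains the trivial bundle with fiber $Q$, with $Q'\cap M_p=\bC$ for all $p$. This bundle is not fiberwise finitely generated over any sub-bundle $N$ with $\sup_ph(N_p)<\infty$, where $h$ is the $1$-bounded entropy \cite{Jung,H18}.

In that theorem the base is one particular space of traces, the entropy bound is uniform, $Q$ is restricted, and the fibers are nonamenable. We examine each of these features.

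Throughout, bases are nonempty, compact and metrizable, and bundles are separable in the uniform $2$-norm. Factors other than ultraproducts have separable predual. A \emph{$\mathrm{II}_1$-bundle} is a $W^*$-bundle whose fibers are $\mathrm{II}_1$-factors. It \emph{contains} a $\mathrm{II}_1$-factor $Q$ if $Q$ embeds unitally in it, or equivalently if it has a trivial sub-bundle with fiber $Q$. We write $\gen(M)$ for the least number of self-adjoint sections which generate every fiber, and call $M$ \emph{singly generated} if $\gen(M)\le2$.

We call $M$ \textbf{strongly infinitely generated over $Q$} if the following holds. Whenever $S_1,\dots,S_m$ are subsets of $M$ (for instance, sub-bundles) with $h(W^*(S_{j,p}))<\infty$ for each $j$ and $p$, there is a $p$ with
\[M_p\neq W^*(Q\cup S_{1,p}\cup\dots\cup S_{m,p}).\]
Abelian algebras have $h\le0$, so any of the $S_j$ may be a single self-adjoint section. Hence this property implies the non-generation conclusions of \cite[Theorem 1.2]{H}. Our main theorem determines exactly when it can occur.

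\begin{thm}\label{thm:main}
Let $Q$ be a $\mathrm{II}_1$-factor and $K$ a compact metrizable space. There is a $\mathrm{II}_1$-bundle $M$ over $K$ which contains $Q$ and is strongly infinitely generated over $Q$ if and only if $Q$ is Connes embeddable and $K$ is strongly infinite-dimensional.

If $K$ is strongly infinite-dimensional and $Q$ embeds into a matrix ultraproduct with trivial relative commutant, then $M$ can be chosen so that, in addition:
\begin{enumerate}[(i)]
\item for some closed $K_0\subseteq K$, the restriction of $M$ to $K_0$ is strongly infinitely generated over $Q$, and $Q'\cap M_p=\bC$ for all $p\in K_0$;
\item if $Q$ is a free product of two diffuse algebras (e.g.\ $Q=L(\bF_2)$), then $Q'\cap M_p=\bC$ for all $p\in K$.
\end{enumerate}
\end{thm}

Item (i) is Hayes's theorem, for all of his $Q$, with no uniformity in the entropy bound. By (ii), for $Q=L(\bF_2)$ the possible bases in his theorem are exactly the strongly infinite-dimensional ones, such as the Hilbert cube. Over every other base the conclusion fails as badly as possible.

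\begin{thm}\label{thm:single}
Let $M$ be a $\mathrm{II}_1$-bundle over $K$ which contains a $\mathrm{II}_1$-factor $Q$. Then $M$ is singly generated in each of the following cases:
\begin{enumerate}[(i)]
\item $K$ is weakly infinite-dimensional;
\item $Q$ has property Gamma and $Q'\cap M_p=\bC$ for all $p\in K$.
\end{enumerate}
\end{thm}

So the hypothesis on $Q$ in Hayes's theorem cannot be weakened to Connes embeddability while keeping irreducibility. The theorem fails, for example, for the hyperfinite factor $Q=\cR$. His invariant $\delta_{MD}$ is also at most $1$ when the fibers are hyperfinite. Nevertheless, \cite[Theorem 1.1]{H} does hold with hyperfinite fibers.

\begin{thm}\label{thm:hyp}
For each $n\in\{2,3,\dots,\infty\}$ there is a $W^*$-bundle $M$ with all fibers isomorphic to $\cR$ and $\gen(M)=n$. For $n=\infty$, any $k$ self-adjoint sections generate an algebra of dimension at most $2^k$ in some fiber.
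\end{thm}

We do not settle whether Hayes's theorem holds for every full Connes embeddable $Q$, or whether Theorem \ref{thm:main}(ii) needs a free product. Nor do we determine the possible bases when no trivial sub-bundle is required.

\subsection*{Discussion of methods and earlier work}
The compact set of traces in Section \ref{sec:main}, and the idea of counting dimensions of microstates, are from \cite{H}. We transfer the obstruction to other bases by a coincidence theorem. To remove uniformity we cover microstates at a scale depending on the fiber, in the spirit of mean Hausdorff dimension \cite{LT}.

For Theorem \ref{thm:single} we first find commuting symmetries which tend weakly to zero, uniformly over the base. They drive a discrete version of Biane's free unitary Brownian motion \cite{Bi}, which gives approximately free unitaries. Uniform versions of Popa's asymptotic freeness \cite{Po} are the subject of Jekel--Ryder--White \cite{JRW}, who establish it for several classes of bundles and derive regularity from it. Elliott--Li--Niu \cite{ELN2} derive generation theorems from regularity. The point of our argument is that freeness follows from the hypotheses (i) or (ii). We then obtain generators directly, using a corner argument as in \cite{DSSW}. The preprint \cite{OAI} is used only there, and only for the fact that $L(\bF_r)$ has two self-adjoint generators. Such an input is unavoidable, since Theorem \ref{thm:single}(i) over a point is the generator theorem.

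Theorem \ref{thm:hyp} uses a Borsuk--Ulam argument for products of spheres (cf.\ \cite{FH}). Euler class obstructions of this kind appear in Dixmier--Douady \cite{DD} and Villadsen \cite{Vi}. Villadsen's construction was used to obstruct single generation of simple $C^*$-algebras in \cite{ELN1}.

\section{Preliminaries}

\subsection{$W^*$-bundles}
A $W^*$-bundle over $K$ is a unital $C^*$-algebra $M$ with a central unital copy of $C(K)$ and a faithful tracial expectation $\bE\colon M\to C(K)$, whose unit ball is complete for $\|x\|_\bE=\|\bE(x^*x)\|^{1/2}$. Put $\tau_p(x)=\bE(x)(p)$. The image $M_p$ of the GNS representation $x\mapsto x_p$ of $\tau_p$ is a von Neumann algebra \cite[Theorem 11]{Oz}. Its unitaries are exponentials, so they lift to unitaries of $M$.

Let $A$ be a separable unital $C^*$-algebra with trace space $\cT(A)$, and let $\sigma\colon K\to\cT(A)$ be continuous. Separating $C(K,A)$ and completing its bounded sets for $\sup_p\sigma_p(a(p)^*a(p))^{1/2}$ gives a $W^*$-bundle with fibers $\pi_{\sigma_p}(A)''$, the \emph{bundle of $\sigma$}. Its self-adjoint contractions are $\|\cdot\|_\bE$-limits of those of $C(K,A)$ (see \cite[Section 3]{TC}).

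We write $\ii=\sqrt{-1}$. A \emph{symmetry} is a self-adjoint unitary. The $2$-norm of a finite tuple is the maximum of the $2$-norms of its entries, and matrix traces are normalized.

\subsection{Laws and $1$-bounded entropy}
The law $\ell_c$ of a countable tuple $c$ of self-adjoint contractions is the trace it induces on the universal $C^*$-algebra of such a tuple. Let $\cB_n$ be the set of self-adjoint contractions in $\bM_n(\bC)$. The next statement is the definition of $h(b:c)$ combined with the monotonicity $h(b:c)\le h(N:P)\le h(N)$; see \cite{H18} and \cite[Section 4.2]{H}.

\begin{prop}\label{prop:h}
Let $P=W^*(c)$ be tracial, and let $N\subseteq P$ satisfy $h(N)<C<\infty$. For every finite tuple $b$ of self-adjoint contractions in $N$ and every $\delta>0$, there is an open neighborhood $\cO$ of $\ell_{b,c}$ with the following property. For all large $n$, the tuples $B$ from $\cB_n$ such that $\ell_{B,B'}\in\cO$ for some tuple $B'$ from $\cB_n$ lie within $\delta$, in $2$-norm, of at most $e^{Cn^2}$ unitary orbits of tuples from $\cB_n$.
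\end{prop}

\subsection{Dimension theory}
The space $K$ is \emph{weakly infinite-dimensional} if, for every sequence of pairs $(A_j,B_j)$ of disjoint closed sets, there are continuous $g_j\colon K\to[-1,1]$ without a common zero such that $g_j=-1$ on $A_j$ and $g_j=1$ on $B_j$. Otherwise $K$ is \emph{strongly infinite-dimensional}. Finite-dimensional and countable-dimensional compacta are of the first kind. The Hilbert cube $I^\bN$, where $I=[-1,1]$, is of the second \cite[Chapter 6]{En}. The following lemma is classical.

\begin{lem}\label{lem:coin}
If $K$ is strongly infinite-dimensional, there is a continuous $f\colon K\to I^\bN$ such that every continuous $g\colon K\to I^\bN$ agrees with $f$ at some point.
\end{lem}
\begin{proof}
Take pairs $(A_j,B_j)$ witnessing the hypothesis, and let $f_j$ equal $-1$ on $A_j$ and $1$ on $B_j$. For $0<t<1$, the function $(f_j-tg_j)/(1-t)$, truncated to $I$, has these same values. So the $f_j-tg_j$ have a common zero. Let $t\to1$ and use compactness.
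\end{proof}

Call $w=(w_j)_{j\in\bN}$ a \emph{unit sequence} if $w_j\in C(K,\bR)$, all but finitely many $w_j$ are zero, and $\sum_jw_j^2=1$.

\begin{lem}\label{lem:wid}
Let $K$ be weakly infinite-dimensional and $a_j\in C(K,\bR^d)$ for $j\in\bN$. Then there are unit sequences $w$ with $\|\sum_jw_ja_j\|_\infty$ arbitrarily small.
\end{lem}
\begin{proof}
Let $d=1$ and $\delta>0$. Apply the definition to the pairs $\{a_j\le-2^{-j}\delta\}$, $\{a_j\ge2^{-j}\delta\}$ with $j$ even. By compactness, finitely many of the $g_j$ have no common zero. Normalizing them gives a unit sequence $w'$, supported on the even integers, with $b':=\sum w'_ja_j\ge-\delta$. Likewise there is a $w''$, supported on the odd integers, with $b'':=\sum w''_ja_j\le\delta$. The functions $\alpha=2\delta-b''$ and $\beta=2\delta+b'$ are strictly positive, and $\alpha b'+\beta b''=2\delta(\beta-\alpha)$. So $w=(\alpha w'+\beta w'')/\sqrt{\alpha^2+\beta^2}$ satisfies $|\sum w_ja_j|\le2\delta$.

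For $d>1$, partition $\bN$ into infinite sets $J_1,J_2,\dots$. By induction, choose $w^{(n)}$ supported on $J_n$ so that the first $d-1$ coordinates of $\sum_jw_j^{(n)}a_j$ are bounded by $2^{-n}\delta$. The case $d=1$, applied to the last coordinates, gives a unit sequence $(t_n)$. Take $w=\sum_nt_nw^{(n)}$.
\end{proof}

\section{Cases where a bundle is singly generated}

In this section we prove Theorem \ref{thm:single}. A \emph{null sequence} in $M$ is a sequence of mutually commuting symmetries $s_n\in M$ with $\|\bE(s_nx)\|\to0$ for every $x\in M$.

\subsection{Existence of null sequences}
\begin{prop}\label{prop:null}
Under either hypothesis of Theorem \ref{thm:single}, $M$ has a null sequence.
\end{prop}
\begin{proof}
(i) Let $(x_k)$ be $\|\cdot\|_\bE$-dense in $M$. Choose commuting copies $\cR_1,\cR_2,\dots$ of $\cR$ in $Q$. Fix $n$ and a sequence of anticommuting symmetries $\gamma_j\in\cR_n$. Apply Lemma \ref{lem:wid} to $a_j=(\bE(\gamma_jx_k))_{k\le n}$. This gives a symmetry $s_n=\sum_jw_j\gamma_j$ with $\|\bE(s_nx_k)\|\le1/n$ for $k\le n$. The $s_n$ form a null sequence.

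(ii) The factor $Q$ has a central sequence of symmetries $s_n$ with $\tau(s_n)\to0$ \cite{Di}. We may assume that they commute. Indeed, one can recursively replace a sufficiently late term by the sign of its expectation onto the commutant of the terms already chosen, setting $\operatorname{sign}0=1$.

Suppose that $|\tau_{p_n}(s_nx)|\ge\delta>0$ along a subsequence, with $p_n\to p$. Taking an ultralimit along this subsequence, put $\psi(a)=\lim\tau_{p_n}(s_na)$. Then $|\psi(a)|\le\tau_p(|a|)$, so $\psi(a)=\tau_p(ca_p)$ for some $c\in M_p$. Since $\psi(qa)=\psi(aq)$ for $q\in Q$, the element $c$ is scalar. Since $\psi(1)=0$, it is zero. This contradicts $|\psi(x)|\ge\delta$.
\end{proof}

\subsection{From null sequences to freeness}
A null sequence controls only expressions linear in $s_n$. An energy increment argument gives control of quadratic ones.

\begin{lem}\label{lem:noise}
Let $M$ be a $\mathrm{II}_1$-bundle with a null sequence, let $F\subseteq M$ be finite, and let $\delta>0$. There is a self-adjoint $\xi\in M$ with $\bE(\xi^4)\le81$ and
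\[\|\bE(\xi x)\|\le\delta,\qquad\|\bE(\xi x\xi y)-\bE(x)\bE(y)\|\le\delta\qquad(x,y\in F).\]
\end{lem}
\begin{proof}
We may assume that $F$ consists of contractions. Apply Dixmier averaging in each fiber and patch with a partition of unity. This gives unitaries $u_1,\dots,u_m\in M$ and $\varphi_1,\dots,\varphi_m\in C(K)_+$ with sum $1$ such that
\begin{equation}\label{eq:dix}
\Big\|\sum_i\varphi_iu_ixu_i^*-\bE(x)\Big\|_\bE\le\delta/2\qquad(x\in F).
\end{equation}
Replace each pair $(\varphi_i,u_i)$ by the two pairs $(\varphi_i/2,u_i)$ and $(\varphi_i/2,\ii u_i)$, and call the new length $m$. Extend the list with period $m$. Put $\widetilde F=\{x,\,u_ix,\,xu_i^*,\,u_ixu_i^*:x\in F,\ i\le m\}$. Fix an integer $B>(4/\delta)^2$ and then a small $\eta>0$. Constants in $O(\eta)$ depend only on $m$ and $B$.

We recursively choose symmetries $v_1,\dots,v_{mB}$ in the unital $*$-algebra generated by the null sequence. Let $P_j(a)=\sum_eeae$, where $e$ runs over the minimal projections of the finite-dimensional abelian algebra $C^*(1,v_1,\dots,v_{j-1})$. Put $\xi_j=(v_ju_j+u_j^*v_j)/\sqrt2$. We require:
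\begin{enumerate}[(a)]
\item $\|\bE(\xi_jw)\|\le\eta$ for all products $w$ of at most three elements of $F\cup\{\xi_1,\dots,\xi_{j-1}\}$;
\item $\|\bE(v_jav_jb)-\bE(v_jP_j(a)v_jb)\|\le\eta$ for all $a,b\in\widetilde F$.
\end{enumerate}
To achieve this, take $v_j=\sum_ees_{n_e}$, choosing the indices $n_e$ one after another, each sufficiently large. The expressions in (a) and (b) are finite sums of terms $\bE(s_{n_e}z)$ with $z$ fixed, and of terms $\bE(s_{n_e}eae's_{n_{e'}}b)$ with $e\ne e'$. In each term the last chosen symmetry occurs once, so the term can be made as small as we wish.

Put $c_j=(\varphi_j/B)^{1/2}$ and $\xi=\sum_{j\le mB}c_j\xi_j$. Note that $\sum c_j^2=1$. From now on we work in one fiber, with estimates that do not depend on it. By (a),
\[\tau(\xi x)=O(\eta),\qquad\tau(\xi x\xi y)=\sum_jc_j^2\tau(\xi_jx\xi_jy)+O(\eta).\]
Writing $\theta_j(a)=v_jav_j$, we have
\begin{equation}\label{eq:four}
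2\tau(\xi_jx\xi_jy)=\tau(\theta_j(u_jx)u_jy)+\tau(\theta_j(u_jxu_j^*)y)+\tau(\theta_j(x)u_jyu_j^*)+\tau(\theta_j(xu_j^*)yu_j^*).
\end{equation}
The $P_j$ are decreasing orthogonal projections on $L^2$ of the fiber. Put $\Pi_k=P_{km+1}$ for $0\le k\le B$. If $(k-1)m<j\le km$, then $v_j$ commutes with the range of $\Pi_k$. Therefore
\[\|\theta_j(P_j(a))-\Pi_k(a)\|_2=\|P_j(a)-\Pi_k(a)\|_2\le\|\Pi_{k-1}(a)-\Pi_k(a)\|_2.\]
For a contraction $a$, the squares of the right side sum to at most $1$, so its average over $k$ is at most $B^{-1/2}$. The arguments of $\theta_j$ in \eqref{eq:four} depend only on $j$ modulo $m$. By (b), replacing each $\theta_j$ by the corresponding $\Pi_k$ thus changes $\sum_jc_j^2\tau(\xi_jx\xi_jy)$ by at most $2B^{-1/2}+O(\eta)$.

After this replacement, sum \eqref{eq:four} over one block with the weights $\varphi_j$. The first and last terms vanish, because they change sign under $u\mapsto\ii u$. Each middle term is within $\delta/2$ of $\tau(x)\tau(y)$ by \eqref{eq:dix}, since $\Pi_k$ is a unital trace-preserving contraction. This proves the two displayed estimates of the lemma for small $\eta$.

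Finally, let $S_j=\sum_{l\le j}c_l\xi_l$. By (a), $\|S_j\|_2^2\le2+O(\eta)$. Expand $\tau(S_j^4)-\tau(S_{j-1}^4)$ in $S_{j-1}$ and $c_j\xi_j$. The terms containing $\xi_j$ once are $O(\eta)$. Each of the other eleven is at most $4c_j^2+O(\eta)$ in modulus, since $\|\xi_j\|\le\sqrt2$. Hence $\tau(\xi^4)\le44+O(\eta)$.
\end{proof}

\begin{prop}\label{prop:haar}
Let $M$ be a $\mathrm{II}_1$-bundle with a null sequence, and let $z=(z_1,\dots,z_r)$ be unitaries in $M$. For any $L\in\bN$ and $\varepsilon>0$ there are unitaries $u=(u_1,\dots,u_r)$ in $M$ such that, with $uz=(u_iz_i)_i$,
\[\|\bE(w(u))\|<\varepsilon\quad\text{and}\quad\|\bE(w(uz))\|<\varepsilon\]
for every nontrivial $w\in\bF_r$ of length at most $L$.
\end{prop}
\begin{proof}
Given $u$, let $\mu_l(u)$ be the maximum of these two norms over nontrivial words of length at most $l$, with $\mu_0=0$. By traciality only cyclically reduced words matter.

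Fix $0<t<1/L$. Let $F$ consist of the words of length at most $L$ in $u$ and those in $uz$, including $1$. Choose $\xi_1,\dots,\xi_r$ successively by Lemma \ref{lem:noise} with $\delta=t$, using the set $F\cup\bigcup_{j<i}F\xi_jF$ for $\xi_i$. Put $u'_i=e^{\ii\sqrt t\xi_i}u_i$.

Let $v\in\{u,uz\}$, let $w$ be cyclically reduced of length $1\le l\le L$, and set $g(s)=\tau_p\big(w((e^{\ii s\xi_i}v_i)_i)\big)$. Differentiation inserts $\ii\xi_i$ before a letter $v_i$, or $-\ii\xi_i$ after a letter $v_i^{-1}$. Hence $|g'(0)|\le Lt$, and $|g'''|\le27L^3$ by H\"older's inequality. The $l^2$ terms of $g''(0)$ are of three kinds.
\begin{itemize}
\item The $l$ terms which differentiate one letter twice are within $t$ of $-g(0)$.
\item The terms containing $\xi_i$ and $\xi_j$ with $i\ne j$ have modulus at most $t$.
\item Every other term is within $t$ of $\pm\tau_p(w'(v))\tau_p(w''(v))$, where $w',w''$ are the two arcs of the cyclic word between the insertions. Both arcs are nonempty and reduced, since $v_i^{-1}v_i$ does not occur cyclically in $w$.
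\end{itemize}
By Taylor's formula at $s=\sqrt t$, there is a constant $C$ depending only on $L$ such that
\[\mu_l(u')\le(1-t/2)\mu_l(u)+tL^2\mu_{l-1}(u)+Ct^{3/2}\qquad(1\le l\le L).\]
So $\Psi=\sum_{l=1}^L(4L^2)^{-l}\mu_l$ satisfies $\Psi(u')\le(1-t/4)\Psi(u)+Ct^{3/2}$. After finitely many iterations, $\Psi\le5C\sqrt t$. Now take $t$ small.
\end{proof}

\subsection{Producing two generators}
\begin{proof}[Proof of Theorem \ref{thm:single}]
\emph{Claim: for finite $F\subseteq M$ and $\varepsilon>0$ there is a $4$-tuple $a$ of self-adjoint sections such that $x_p$ is within $2\varepsilon$ of $W^*(a_p)$ in $2$-norm, for all $x\in F$ and $p\in K$.}

We may assume that $F$ is a tuple $z$ of $r\ge2$ unitaries. Let $\lambda$ be the canonical generating tuple of $L(\bF_r)$. By \cite[Theorem 1.2]{OAI}, this factor has two self-adjoint generators. By Kaplansky density, there are then a pair $d$ of self-adjoint elements of $\bC\bF_r$ and polynomials $q_i$ with $\|q_i(d(\lambda))-\lambda_i\|_2<\varepsilon$. These inequalities involve finitely many moments. By Propositions \ref{prop:null} and \ref{prop:haar}, for a suitable $u$ they hold in every fiber with $\lambda$ replaced by $u$ or by $uz$. Take $a=(d(u),d(uz))$. The unitaries $u_i$ and $u_iz_i$ are within $\varepsilon$ of their expectations onto $W^*(a_p)$. Since $z_i=u_i^*(u_iz_i)$, the claim follows.

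Both hypotheses pass to $eQe\subseteq eMe$ for a nonzero projection $e\in Q$, so the claim applies to these corners. Fix $\cR\subseteq Q$ and a dense sequence $(x_n)$ in $M$. Choose orthogonal projections $e_{n,i}\in\cR$ of trace $2^{-n-2}$, for $n\ge1$ and $1\le i\le4$. Using matrix units from $\cR$, write $M$ as a matrix algebra over $e_{n,1}Me_{n,1}$, and apply the claim to the entries of $x_1,\dots,x_n$. We get four self-adjoint contractions which, together with $\cR$, generate $x_1,\dots,x_n$ to within $1/n$ in every fiber. Move them by partial isometries of $\cR$ to elements $b_{n,i}\in e_{n,i}Me_{n,i}$. Then $\cR$ and $\sum_{n,i}2^{-n}b_{n,i}$ generate every fiber. As $\cR$ has two self-adjoint generators, $\gen(M)\le3$.

Finally, write $M=\bM_3(eMe)$ with matrix units $f_{ij}\in Q$. By the above, some self-adjoint contractions $a_1,a_2,a_3$ generate every fiber of $eMe$. Then $\operatorname{diag}(a_1,a_2+3,a_3+6)$ and $f_{12}+f_{21}+f_{23}+f_{32}$ generate every fiber of $M$.
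\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{The obstruction over a closed subset}
\begin{cons}\label{cons}
Let $K$ be strongly infinite-dimensional, and let $Q\subseteq\prod_{k\to\omega}\bM_{n_k}(\bC)$ have trivial relative commutant. Choose a sequence $x$ of self-adjoint contractions generating $Q$, represented by sequences $X^{(k)}$ in $\cB_{n_k}$. Let $A$ be the universal unital $C^*$-algebra of two sequences $x,y$ of self-adjoint contractions. As in \cite[Section 6.2]{H}, put
\[\cK=\Big\{\lim_{k\to\omega}\ell_{X^{(k)},Y^{(k)}}:Y^{(k)}\in\cB_{n_k}^\bN\Big\}\subseteq\cT(A).\]
This set is closed: given $\ell$ in its closure, choose $Y^{(k)}$ minimizing the distance from $\ell_{X^{(k)},Y^{(k)}}$ to $\ell$. For $\ell\in\cK$ the algebra $\pi_\ell(A)''$ lies between $Q$ and the ultraproduct, so $Q$ is irreducible in it.

Embed $\cT(A)$ affinely in $I^\bN$ by the real and imaginary parts of the moments. The traces for which $x$ has its law in $Q$ form a closed convex set $T\supseteq\cK$. Let $\varrho\colon I^\bN\to T$ be the nearest point retraction for a weighted $\ell^2$-metric. Let $f=(f',f'')\colon K\to I^\bN\times I^\bN\cong I^\bN$ be as in Lemma \ref{lem:coin}; in particular $f$ is onto. Put $\sigma=\varrho\circ f'$ and $K_0=(f')^{-1}(\cK)$, and let $M^0$ be the bundle of $\sigma|_{K_0}$. The sections $x$ have constant law, so $M^0$ contains $Q$.
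\end{cons}

\begin{thm}\label{thm:core}
$M^0$ is strongly infinitely generated over $Q$.
\end{thm}
\begin{proof}
Suppose that $Q$ and $S_1,\dots,S_m$ generate every fiber, with $h(W^*(S_{j,p}))<\infty$ for all $j,p$. We may assume that each $S_j$ consists of self-adjoint contractions. Put $r=3m+3$ and $\varepsilon=1/(4\sqrt r)$.

\emph{Step 1: finitely many sections.} By compactness we can find the following data: a finite tuple $b=(b^1,\dots,b^m)$ with $b^j$ from $S_j$; $r$-tuples $P_1,\dots,P_D$ of self-adjoint polynomials; and a continuous $\varphi\colon K\to[0,1]^D$ restricting to a partition of unity on $K_0$. They can be chosen so that $\Phi(t,x,b)=\sum_it_iP_i(x,b)$ satisfies
\begin{equation}\label{eq:decode}
\|\Phi(\varphi(p),x,b_p)-(y_{1,p},\dots,y_{r,p})\|_2<\varepsilon\qquad(p\in K_0).
\end{equation}
Fix $\Lambda\ge1$ such that, for $t,t'\in[0,1]^D$ and contractions in any tracial algebra,
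\[\|\Phi(t,X,B)-\Phi(t',X,B')\|_2\le\Lambda\max(\|t-t'\|_\infty,\|B-B'\|_2).\]

\emph{Step 2: a scale for each fiber.} For $p\in K_0$ choose $\delta_p\in(0,1)$ so small that
\begin{equation}\label{eq:scale}
\max_jh(W^*(S_{j,p}))<\log(1/\delta_p),\qquad(3/\delta_p)^{r-1}(60\Lambda\delta_p)^r\le1/2.
\end{equation}
Any subset of the unit ball of a $d$-dimensional real normed space has a $\delta$-net of size at most $(3/\delta)^d$. This applies to the unitary group of $\bM_n(\bC)$, with $d=2n^2$. Apply Proposition \ref{prop:h} to each $b^j_p$. We obtain an open neighborhood $\cO_p$ of $\ell_{b_p,x,y_p}$ such that, for large $n$, the tuples $B$ with $\ell_{B,X,Y}\in\cO_p$ for some $X,Y$ are covered by $(3/\delta_p)^{3mn^2}$ balls of radius $3\delta_p$ centered at contractions.

Choose a finite $J\subseteq K_0$ such that $\cO=\bigcup_{q\in J}\cO_q$ contains the compact set $\{\ell_{b_p,x,y_p}:p\in K_0\}$. Then choose a tuple $\beta$ of self-adjoint contractions in $C(K,A)$ close to $b$ over $K_0$. If it is close enough, \eqref{eq:decode} holds with $\beta$ in place of $b$, and $\ell_{\beta_p,x,y_p}\in\cO$ for all $p\in K_0$.

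\emph{Step 3: passing to matrices.} Write $n=n_k$ and $X=X^{(k)}$, and regard $\cB_n^r$ as a subset of $\cB_n^\bN$ by appending zeros. For $p\in K$ and $Y\in\cB_n^r$, let $B(p,Y)$ be the evaluation of $\beta(p)$ at $(X,Y)$, and put
\[H(p,Y)=\Phi(\varphi(p),X,B(p,Y)).\]
Call $(p,Y)$ \emph{matched} if $f'(p)=\ell_{X,Y}$. For $\omega$-almost every $k$, all matched pairs satisfy
\begin{equation}\label{eq:match}
\|H(p,Y)-Y\|_2<\varepsilon,\qquad\ell_{B(p,Y),X,Y}\in\cO.
\end{equation}
Otherwise, choose matched pairs $(p_k,Y_k)$ violating this for $\omega$-almost every $k$, and let $p=\lim_\omega p_k$. Then $f'(p)=\lim_\omega\ell_{X^{(k)},Y_k}\in\cK$, so $p\in K_0$ and $\sigma_p=f'(p)$. Since $\beta(p_k)\to\beta(p)$ in norm, the laws in \eqref{eq:match} converge to $\ell_{\beta_p,x,y_p}$. This contradicts the choice of $\beta$. Fix $k$ satisfying \eqref{eq:match} with $n$ large.

\emph{Step 4: $H$ is onto a ball, up to low rank errors.} Let $Z\in\frac12\cB_n^r$ and $\chi(t)=\max(-1,\min(1,t))$. Through a homeomorphism $I^\bN\cong\cB_n^r\times I^\bN$, the map $f''$ gives a map $Y\colon K\to\cB_n^r$. Put $W(p)=Z+Y(p)-H(p,Y(p))$. Lemma \ref{lem:coin} gives a point $p$ with
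\[f'(p)=\ell_{X,Y(p)},\qquad Y(p)=\chi(W(p)),\]
where $\chi$ is applied to each matrix by functional calculus. At this point $(p,Y)$ is matched, so $\|W-Z\|_2<\varepsilon$. Moreover
\[Z=H(p,Y)+E,\qquad E=W-\chi(W).\]
If $\zeta$ is a unit eigenvector of $W_i$ with eigenvalue $\lambda$, then $\|(W_i-Z_i)\zeta\|\ge|\lambda|-1/2$. Summing squares over an orthonormal family of eigenvectors with $|\lambda|>1$, we find $\|E_i\|_2\le\varepsilon$ and $\operatorname{rank}E_i\le4\varepsilon^2n=n/(4r)$.

\emph{Step 5: comparing volumes.} Let $d=\lfloor n/(4r)\rfloor$. Each $E_i$ is the product of an $n\times d$ contraction and a $d\times n$ matrix of Hilbert--Schmidt norm at most $\sqrt n$. Taking nets for both factors, we cover the possible tuples $E$ by $(3/\delta)^{4ndr}\le(3/\delta)^{n^2}$ balls of radius $2\delta$. Also, $[0,1]^D$ has a $\delta$-net of size at most $(3/\delta)^{n^2}$.

By Steps 2--4, the set $\frac12\cB_n^r$ is therefore covered by a family of balls consisting, for each $q\in J$, of at most $(3/\delta_q)^{(r-1)n^2}$ balls of radius $5\Lambda\delta_q$. Taking real parts, we may assume that their centers are self-adjoint.

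Normalize the volume on self-adjoint $n\times n$ matrices so that the unit $2$-norm ball has volume $1$. A uniform point of the unit sphere is a normalized GUE matrix, so for large $n$ it has operator norm at most $3$ with probability at least $1/2$. Hence $\frac12\cB_n$ has volume at least $\frac126^{-n^2}\ge12^{-n^2}$. By \eqref{eq:scale},
\[1\le\sum_{q\in J}\big((3/\delta_q)^{r-1}(60\Lambda\delta_q)^r\big)^{n^2}\le|J|\,2^{-n^2},\]
which is false for large $n$.
\end{proof}

\subsection{Extension to the whole base}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition on $K$ is necessary by Theorem \ref{thm:single}(i). If $Q$ is not Connes embeddable, then no fiber has microstates. So $h(M_p)<\infty$ for all $p$, and $S_1=M$ violates the definition.

Now suppose that $K$ and $Q$ are as in Construction \ref{cons}. Put $N_p=\pi_{\sigma_p}(A)''\supseteq Q$. Choose a continuous $\rho\colon K\to[0,1]$ with zero set $K_0$, and let $s$ be the identity function in $L^\infty[-1,1]$. The law of $(x,y,\rho(p)s)$ in the tracial free product $N_p*L^\infty[-1,1]$ is continuous in $p$, since mixed moments are polynomials in the separate moments. Let $M$ be the bundle of this family of laws.

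Then $M$ contains $Q$ and restricts to $M^0$ over $K_0$. Off $K_0$ its fibers are free products of two diffuse algebras, hence $\mathrm{II}_1$-factors. Restricting sections to $K_0$ and using Theorem \ref{thm:core}, we see that $M$ is strongly infinitely generated over $Q$ and satisfies (i).

For (ii), write $Q=Q_1*Q_2$ with $Q_1,Q_2$ diffuse, and let $u$ be the section $e^{\ii\rho s}$. The algebras $Q_1$ and $uQ_2u^*$ are free in every fiber. So they generate a new copy of $Q$ in $M$, which agrees with the old one over $K_0$. We show that it is also irreducible at each $p\notin K_0$.

In a tracial free product, the relative commutant of a diffuse subalgebra of one free factor lies in that factor \cite[Theorem 1.1]{IPP}. Thus a trace zero element $c\in M_p$ commuting with the new copy satisfies $c\in N_p$ and $c=u_pc'u_p^*$ with $c'\in N_p$. By freeness,
\[\|c\|_2^2=\tau_p(c^*u_pc'u_p^*)=|\tau_p(u)|^2\tau_p(c^*c')\le|\tau_p(u)|^2\|c\|_2^2.\]
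Since $|\tau_p(u)|<1$, we get $c=0$.

Finally, let $Q$ be any Connes embeddable $\mathrm{II}_1$-factor. The factor $L(\bF_2)$ embeds into a matrix ultraproduct with trivial relative commutant \cite[Section 6.1]{H}. By \cite{Vo}, a copy of $Q$ in that ultraproduct can be conjugated to be free from it. So the case already proved applies to $Q*L(\bF_2)$, and the resulting bundle is in particular strongly infinitely generated over $Q$.
\end{proof}

\section{Bundles with hyperfinite fibers}

\begin{cons}
Realize $\cR$ as the tracial completion of the Clifford algebra on anticommuting symmetries $\gamma_1,\gamma_2,\dots$. Put $C_l=C^*(1,\gamma_1,\dots,\gamma_l)$, which has dimension $2^l$. The inclusions $C_{l-1}\subseteq C_l$ are alternately $\bM_k\subseteq\bM_k\oplus\bM_k$ and $\bM_k\oplus\bM_k\subseteq\bM_{2k}$. So they have no proper intermediate $*$-subalgebra.

Let $V_l$ be the self-adjoint part of $C_{l-1}\gamma_l$, of real dimension $2^{l-1}$. The group $G=\{\pm1\}^\bN$ acts on $\cR$ by $\gamma_l\mapsto g_l\gamma_l$, and each $V_l$ is a sum of one-dimensional representations. Given positive integers $m_l$, let
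\[\Omega_L=\prod_{l\le L}S(V_l^{m_l}),\qquad\Omega=\prod_{l\ge1}S(V_l^{m_l}),\]
where $S$ denotes the Euclidean unit sphere. If $l$ is the first index with $g_l=-1$, then $g$ acts as $-1$ on $V_l$. Hence $G_L=\{\pm1\}^L$ acts freely on $\Omega_L$.

Let $M$ be the algebra of bounded, $2$-norm continuous, $G$-equivariant maps $\Omega\to\cR$. With $\bE(a)=\tau\circ a$, it is a $W^*$-bundle over $\Omega/G$. Evaluation at $x\in\Omega$ identifies the fiber over $Gx$ with a von Neumann subalgebra of $\cR$. The coordinates of $x\mapsto x_l$ are sections, and $x_l\neq0$. By induction this subalgebra contains every $C_l$, so it is $\cR$.
\end{cons}

\begin{lem}\label{lem:BU}
Let $a_1,\dots,a_k\in M$ be self-adjoint, and suppose that $m_l>k$ for all $l>l_0$. Then $a_1(x),\dots,a_k(x)\in C_{l_0}$ for some $x\in\Omega$.
\end{lem}
\begin{proof}
For $l>l_0$, let $F_l(x)\in V_l^k\subsetneq V_l^{m_l}$ be the tuple of $V_l$-components of the $a_i(x)$. For $l\le l_0$, put $F_l=0$. Each $F_l$ is equivariant and takes values in an invariant hyperplane $W_l\subseteq V_l^{m_l}$. We need a common zero of the $F_l$.

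By compactness it suffices to find approximate common zeros of finitely many of them. Approximate these uniformly by maps depending on finitely many coordinates, average over $G$, and pad with zero maps. It then suffices to show that every continuous equivariant map $\Omega_L\to\bigoplus_{l\le L}W_l$ has a zero.

Such a map is a section of a vector bundle over the closed manifold $\Omega_L/G_L$, whose rank equals the dimension of the manifold. The orthogonal projections of the $x_l$ onto the $W_l$ define another section. It vanishes transversally at $2^L$ points of $\Omega_L$, which form one orbit. So the top Stiefel--Whitney class of the bundle is nonzero, and every section has a zero.
\end{proof}

\begin{lem}\label{lem:upper}
If $m_l=m$ for all $l$, then $\gen(M)\le m+1$.
\end{lem}
\begin{proof}
We construct continuous equivariant self-adjoint tuples $a^{(l)}\colon\Omega_l\to C_l^{m+1}$ which generate $C_l$, as a unital algebra, at every point. Start with $a^{(0)}=0$, and suppose that $a=a^{(l-1)}$ is given.

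Let $V'=V_l\ominus(V_l\cap C_{l-1}')$. The maps $v\mapsto(\ii[a_j(x),v])_j$ are injections $V'\to V_l^{m+1}$, and they define an embedding of vector bundles over $\Omega_{l-1}/G_{l-1}$. This base has dimension less than $m2^{l-1}$, while the space of linear injections $V'\to V_l^{m+1}$ is $(m2^{l-1}-1)$-connected. So the embedding is homotopic to the inclusion into the last summand, and the two complements are isomorphic. Hence there is a continuous equivariant family of linear injections $T(x)\colon V_l^m\to V_l^{m+1}$ with range orthogonal to $\ii[a(x),V_l]$. The map $y(x)=T(x_1,\dots,x_{l-1})x_l$ is $G_l$-equivariant, and
\begin{equation}\label{eq:outer}
y(x)\notin\ii[a(x),V_l]\qquad(x\in\Omega_l).
\end{equation}

We claim that $a+\varepsilon y$ generates $C_l$ at every point, for all small $\varepsilon>0$. If not, there are $\varepsilon_k\to0$ and points $x^k\to x$ at which it generates proper subalgebras $B_k$. Along a subsequence, these converge in a Grassmannian to a proper $*$-subalgebra containing $a(x)$. The limit must be $C_{l-1}$. So for large $k$, $B_k$ is the graph of a $*$-preserving linear map $d_k\colon C_{l-1}\to C_{l-1}\gamma_l$, and $d_k\to0$. We have
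\[d_k(a_j(x^k))=\varepsilon_ky_j(x^k),\qquad d_k\big(bc+d_k(b)d_k(c)\big)=b\,d_k(c)+d_k(b)\,c.\]
In particular $d_k\ne0$. A limit point $d$ of $d_k/\|d_k\|$ is a nonzero $*$-derivation with $d(a(x))=\lambda y(x)$ for some $\lambda\in\bR$. Since $a(x)$ generates $C_{l-1}$, we have $\lambda\ne0$. Derivations of a finite-dimensional $C^*$-algebra into a bimodule are inner, so $d=\ii[\,\cdot\,,v]$ for some $v\in V_l$. This contradicts \eqref{eq:outer}.

Put $a^{(l)}=a+\varepsilon_ly$ with $\varepsilon_l$ small. By compactness there is an $\eta_l>0$ such that, for every $x$, any tuple within $\eta_l$ of $a^{(l)}(x)$ in norm generates $\gamma_1,\dots,\gamma_l$ to within $1/l$. Choose the $\varepsilon_l$ successively so that $(a^{(l)})$ converges uniformly in norm to a limit within $\eta_l$ of each $a^{(l)}$. The limit generates $\cR$ at every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
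For $n=\infty$, take $m_l=l$ and apply Lemma \ref{lem:BU} with $l_0=k$. For finite $n$, take $m_l=n-1$. Then $\gen(M)\le n$ by Lemma \ref{lem:upper}. By Lemma \ref{lem:BU} with $l_0=0$, any $n-2$ self-adjoint sections are simultaneously scalar at some point. Hence any $n-1$ self-adjoint sections commute at some point, and $\gen(M)\ge n$.
\end{proof}

\end{document}
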